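\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title{Optimal Decay and Uniform Regularity for the Vlasov-Poisson-Fokker-Planck System with Large Random Data and Multiple Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
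\maketitle

\begin{abstract}
We consider the one-dimensional Vlasov-Poisson-Fokker-Planck system with random initial data, in a family of scalings that includes the high-field and parabolic regimes. Jin and Zhu proved exponential decay and regularity in the random variable, uniformly in the scaling parameters, for small data. We remove the smallness assumption. In the parabolic regime the data may be arbitrarily large. In the high-field regime they may be arbitrarily large, with a field of order one, provided that the initial density does not vanish, and this condition is necessary. The decay rate is explicit, and it is optimal when the relaxation time is at most $1/5$. For a class of large data that contains the data of Jin and Zhu, analyticity in the random variable is also preserved uniformly.
\end{abstract}

\section{Introduction}

This paper concerns the Vlasov-Poisson-Fokker-Planck (VPFP) system with uncertain initial data. The system models electrons that move in their own electric field and collide with a thermal bath. We ask whether the solution and its derivatives in the random variable return to equilibrium at a rate that does not deteriorate with the scaled mean free path $\e$. Such bounds measure the sensitivity of the model, and they determine how well polynomial chaos expansions approximate the solution.

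Jin and Zhu \cite{JZ}, building on \cite{DFT,HJ}, treated this question near the global Maxwellian; see also \cite{Zhu} for multi-dimensional uncertainty. In the high-field regime their theorem requires a small perturbation and a field of size $O(\e)$. The nonlinear transport in the limit equation is then negligible.

For the deterministic system, the high-field limit was identified for large data in \cite{NPS,GNPS}, in weak topologies. More is known in the parabolic regime. Blaustein \cite{Bl} proved strong convergence to the limit, and Zhong \cite{Zh} obtained uniform exponential decay for small data in $\R^3$. Herda and Rodrigues \cite{HR} obtained uniform decay for large data on the two-dimensional torus when the Debye length is large in terms of the data; they note that the high-field scaling lies outside their approach. Addala, Dolbeault, Li and Tayeb \cite{ADLT} proved uniform decay for the linearized system with confinement. They also proved decay for the one-dimensional nonlinear system with confinement and large data, at $\e=1$. We know of no earlier uniform decay or regularity estimate in the high-field regime with a field of order one.

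Here we prove such estimates for data of any size, in both regimes and in all intermediate scalings. We determine the exact decay rate for small relaxation times, and we show that vacuum is the only obstruction to uniform decay in the high-field regime.

Several tools come from earlier work. Our quadratic functionals contain a field--current cross term, in the spirit of \cite{HJ,DMS,ADLT}. Lemma \ref{lem:ent} adapts the Wasserstein entropy corrector of Lu \cite{Lu}, which Monmarch\'e \cite{Mo} extended to displacement-convex mean-field energies. In our setting $x+E(x)$ is the monotone map that carries the density to the background, so this corrector is explicit. High-order estimates around a moving Maxwellian were used for a kinetic-fluid model, on finite time intervals and with well-prepared data, in \cite{FLQW}. The main new ingredients are a velocity shift tuned to the decay rate, which cancels the linear forcing by the field exactly, and a barrier argument for the density that closes the estimates for all time without smallness.

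As in \cite{JZ}, all variables are one-dimensional. Our proofs use this for $x$ and $v$, and we make no claim in higher dimensions.

Section \ref{sec:model} introduces the system and Section \ref{sec:main} states the results. Sections \ref{sec:fixed} and \ref{sec:moving} contain the energy estimates around the global and the moving Maxwellian. The theorems are proved in Section \ref{sec:decay}. Product estimates and the construction of solutions are left to the appendices.

\section{The Random VPFP System and Its Scalings}\label{sec:model}

\subsection{The System}

The distribution $f(t,x,v,z)\ge0$ and the field $E=-\p_x\phi\in L^2(\R)$ satisfy
\begin{equation}\label{vpfp}
\p_tf+\frac1\delta v\p_xf+\frac1\e E\p_vf=\frac1{\delta\e}\p_v(vf+\p_vf),\qquad \p_xE=\rho-1,\qquad \rho=\int_\R f\,dv .
\end{equation}
Here $x,v\in\R$. The random variable $z\in I_z\subset\R$ has density $\pi(z)$ and enters through the initial data. We allow all $0<\e\le\delta\le1$ and set
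\[
\tau=\delta\e,\qquad\theta=\e/\delta,\qquad\text{so that}\qquad \tau\le\e\le\theta\le1,\quad \e^2=\tau\theta .
\]
The \emph{high-field regime} is $\delta=1$, where $\tau=\theta=\e$ and the limit equation is $\p_t\rho+\p_x(\rho E)=0$. The \emph{parabolic regime} is $\delta=\e$, where $\tau=\e^2$ and $\theta=1$.

\subsection{Notations}

Let $M=(2\pi)^{-1/2}e^{-v^2/2}$ and $f=M(1+g)$. The fluctuation used in \cite{JZ} is $h=\sqrt M g$. We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and inner product of $L^2(M\,dv\,dx)$ \emph{at fixed $z$}. Put $\bar g=\int gM\,dv$, $a=\p_v$, $a^*=v-\p_v$, and
\[
\sigma=\bar g=\rho-1,\qquad u=\overline{vg},\qquad p=\overline{(v^2-1)g},\qquad g^\perp=g-\sigma-uv .
\]
Expansion in Hermite polynomials gives
\begin{equation}\label{herm}
\begin{gathered}
\|ag\|^2=\|u\|^2+\|ag^\perp\|^2,\qquad 2\|g^\perp\|^2\le\|ag^\perp\|^2,\qquad\|p\|\le\|ag^\perp\|,\\
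\|g-\sigma\|\le\|ag\|,\qquad\|vg\|\le\|g\|+2\|ag\| .
\end{gathered}
\end{equation}
System \eqref{vpfp} is the case $S=Eg$ of
\begin{equation}\label{lin}
\p_tg+\frac v\delta\p_xg+\frac1\tau a^*ag=\frac1\e(Ev+a^*S),\qquad\p_tE=-\frac u\delta,\qquad\p_xE=\sigma .
\end{equation}
The first moment of \eqref{lin} is
\begin{equation}\label{mom}
\p_tu+\frac1\delta\p_x(\sigma+p)+\frac u\tau=\frac1\e(E+\bar S).
\end{equation}
If $f(0)\ge0$ and $\|g(0)\|+\|E(0)\|<\infty$, there is a unique global solution; see Appendix \ref{app:sol}. Both conditions are assumed for \eqref{vpfp} throughout.

We use the following norms and energies.
\begin{itemize}
\item $\Gamma_0=\{1,\p_x\}$, and $\Gamma_n=\{\p_x^i\p_z^l:i+l\le n\}$ for $n\ge1$. We write $n'=\max(n-1,0)$.
\item $|g|_n^2=\sum_{\p\in\Gamma_n}\|\p g\|^2$, with inner product $\la\cdot,\cdot\ra_n$. Thus $|\cdot|_0$ is the $H^1_x$ norm.
\item $Y_n=|g|_n^2+|E|_n^2$.
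\item $W_l=\theta^{-1}\big(\omega|\p_z^lg|_0^2+|\p_z^lE|_0^2\big)$, where the weight $\omega$ is any number in $[\e^2,\theta]$.
\item $E_h^m=\sum_{l\le m}\int|\p_z^lg|_0^2\,\pi\,dz$ and $E_\phi^m=\sum_{l\le m}\int|\p_z^lE|_0^2\,\pi\,dz$ are the energies of \cite{JZ}.
\end{itemize}
Constants never depend on $\e,\delta,\omega,t$ or $z$. The notation $A\sim B$ means $cB\le A\le CB$.

\section{Main Results}\label{sec:main}

The decay rate is
\begin{equation}\label{rate}
\lambda=\frac{2}{1+\sqrt{1-4\tau}}\quad\text{if }\tau\le\frac15,\qquad\qquad\lambda=\frac13\quad\text{if }\frac15<\tau\le1 .
\end{equation}
In the first case $\tau\lambda^2-\lambda+1=0$ and $1<\lambda<1.4$.

We do not absorb the nonlinear terms by smallness. Instead we derive inequalities of the form $\dot\cL+2\lambda\cL\le b(t)\cL$ and show by a separate argument that $b$ is integrable in time. When $\theta$ is bounded below, this follows from the next two lemmas. When $\theta$ is small, it follows from the damping of the density in the high-field limit.

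\begin{lemma}\label{lem:lin}
For $\e^2\le\omega\le\theta$ there is a quadratic form $\cL\sim\omega\|g\|^2+\|E\|^2$ such that every solution of \eqref{lin} satisfies
\begin{equation}\label{L}
\dot\cL+2\lambda\cL+c\,\theta\|\sigma\|^2\le C\Big(\frac\omega\theta\|S\|^2+\|E\|\,\|\bar S\|\Big).
\end{equation}
All the constants are universal.
\end{lemma}

\begin{lemma}\label{lem:ent}
For $\e^2\le\omega\le\theta$, every solution of \eqref{vpfp} satisfies
\[
\|E(t)\|_{L^\infty_x}^3\le63\,e^{-t/4}\big(\omega\|g(0)\|^2+\|E(0)\|^2\big).
\]
\end{lemma}

The hypotheses and conclusions of the two theorems refer to one fixed value of $z$. When the hypotheses hold for almost every $z$ with the same $K$, the conclusions can be integrated against any $\pi$.

\begin{theorem}\label{thm:A}
Let $n\ge0$, and let $K\ge1$ be arbitrary. Assume that $Y_{n'}(0)\le K^2$, and that
\[
\inf_x\rho(0,x)\ge1/K\qquad\text{or}\qquad\theta\ge1/K .
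\]
Then, for all $t\ge0$,
\[
Y_n(t)\le C(K,n)\,e^{-2\lambda t}\,Y_n(0).
\]
\end{theorem}

This theorem uses as many derivatives in $x$ as in $z$, which is natural because the characteristics of the high-field limit depend on $z$. If the field is $O(\sqrt\theta)$, one derivative in $x$ suffices for all orders in $z$.

\begin{theorem}\label{thm:B}
Let $K\ge1$ be arbitrary and let $\e^2\le\omega\le\theta$. Assume that $|g(0)|_0\le K$ or $\theta\ge1/K$.
\begin{itemize}
\item[(a)] If $m\ge0$ and $\sum_{l\le m'}W_l(0)\le K^2$, then
\[
\sum_{l\le m}W_l(t)\le C(K,m)\,e^{-2\lambda t}\sum_{l\le m}W_l(0).
\]
\item[(b)] If $W_l(0)^{1/2}\le K^{l+1}\,l!$ for all $l\ge0$, then $W_l(t)^{1/2}\le C(K)^{l+1}\,l!\,e^{-\lambda t}$ for all $l\ge0$.
\end{itemize}
\end{theorem}

Neither the rate nor the condition on the density can be improved.

\begin{proposition}\label{prop:sharp}
\begin{itemize}
\item[(a)] Let $\tau\le1/5$. Suppose that $E(0),u(0)\in L^1$ and $\int(E(0)-\lambda\e u(0))\,dx\ne0$. Then $\|g(t)\|=O(e^{-\lambda't})$ fails for every $\lambda'>\lambda$.
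\item[(b)] Let $\delta=1$. Fix a datum with $Y_0(0)<\infty$ whose density vanishes at some point. Then there is no bounded function $B$, with $B(t)\to0$ as $t\to\infty$, such that $Y_0(t)\le B(t)$ for all $t\ge0$ and all small $\e$.
\end{itemize}
\end{proposition}

\begin{remark}
We compare these results with \cite[Theorem 3.4]{JZ}.
\begin{itemize}
\item[(a)] In the high-field regime, \cite{JZ} assumes that $E_h^m(0)+\e^{-2}E_\phi^m(0)$ is below a small constant. Assume only that $|\p_z^lg(0)|_0^2+\e^{-1}|\p_z^lE(0)|_0^2$ is bounded in $z$, by any constant, for $l\le m'$. Theorem \ref{thm:B} with $\omega=\e$ and $\omega=\e^2$ gives
\[
E_h^m(t)\le Ce^{-2\lambda t}\big(E_h^m+\e^{-1}E_\phi^m\big)(0),\qquad E_\phi^m(t)\le Ce^{-2\lambda t}\big(\e^2E_h^m+E_\phi^m\big)(0).
\]
Theorem \ref{thm:A} goes further and allows fields of order one. A density with $Y_0(0)<\infty$ is continuous and tends to $1$ at infinity. Hence, for a fixed datum, uniform decay of $Y_0$ holds \emph{if and only if} the density has no zero.

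\item[(b)] In the parabolic regime, \cite{JZ} assumes that $\e E_h^m(0)+E_\phi^m(0)$ is below a small constant. Theorem \ref{thm:B} gives decay of $\omega E_h^m+E_\phi^m$ for each $\omega\in[\e^2,1]$, with no smallness. In both regimes, the hypotheses of \cite{JZ} imply ours for nonnegative data, through the Sobolev embedding in $z$ used there.

\item[(c)] For $\tau\le1/5$, the factor $e^{-t}$ stated in \cite{JZ} for $E^m_\phi$ improves to $e^{-2\lambda t}$ with $\lambda>1$. The factor $e^{-t/\e}$ stated for $E_h^m$ in the arXiv version of \cite{JZ} cannot hold when $\e\le1/5$. To see this, apply Proposition \ref{prop:sharp}(a) to $g(0)=\p_xE(0)$, with $E(0)\in C_c^\infty$ small and of nonzero integral. For $\tau>1/5$ we have not optimized $\lambda$, and our exponent $2/3$ is smaller than those stated in \cite{JZ}.

\item[(d)] If $I_z$ is a compact interval and the hypotheses of Theorem \ref{thm:B}(b) hold throughout it, the solution extends holomorphically to a fixed complex neighborhood of $I_z$. By Bernstein's theorem, its polynomial chaos projection of degree $N$ has error $O(e^{-cN-\lambda t})$ in the norm $(\int W_0\,\pi\,dz)^{1/2}$, uniformly in $\e$ and $\delta$. We make no claim about the stochastic Galerkin system.
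\end{itemize}
\end{remark}

We will often use the following inequalities.

\begin{lemma}\label{lem:prod}
If $A$ does not depend on $v$, then $\|A\|_\infty^2\le\|A\|\,\|\p_xA\|\le|A|_0^2$ and
\[
|AB|_n\le C_n\big(|A|_{n'}|B|_n+|A|_n|B|_{n'}\big).
\]
If $\p_xE=\bar G$ and $Z_k=|G|_k^2+|E|_k^2$, then $|\la E\p_xG,G\ra_n|\le C_n\sqrt{Z_{n'}}\,Z_n$.
\end{lemma}

\begin{proof}
See Appendix \ref{app:prod}.
\end{proof}

\section{Energy Estimates around the Global Maxwellian}\label{sec:fixed}

Set $U=u/\delta$ and
\[
\cH=\theta\|g\|^2+\|E\|^2,\qquad\cC=-\e\la E,u\ra=-\tau\la E,U\ra,\qquad\cK=\|E\|^2+2\cC .
\]
From \eqref{lin} and \eqref{mom},
\begin{align}
\tfrac12\dot\cH&=-\|U\|^2-\delta^{-2}\|ag^\perp\|^2+\la\bar S,U\ra+\delta^{-1}\la S,ag^\perp\ra,\label{H}\\
\dot\cC&=\tau\|U\|^2+\la E,U\ra-\|E\|^2-\theta\la\sigma,\sigma+p\ra-\la E,\bar S\ra .\label{C}
\end{align}

\subsection{The linear estimate}

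We prove Lemma \ref{lem:lin}. Take $\beta=2$ if $\tau\le1/5$, and $\beta=1/2$ otherwise. Let $\cL^*=\cH+2\beta\cC$. Since $2|\cC|\le\sqrt\tau\,\cH$ and $\beta\sqrt\tau\le2/\sqrt5$, we have $\cL^*\sim\cH$.

Put $s=\sqrt\theta\|\sigma\|$ and $X=\delta^{-1}\|ag^\perp\|$. By \eqref{herm}, $\theta|\la\sigma,p\ra|\le\sqrt\tau\,sX$ and $\theta\|g^\perp\|^2\le\tau X^2/2$. Therefore
\[
\tfrac12\dot\cL^*+\lambda\cL^*+q_1+q_2\le\la\bar S,U-\beta E\ra+\|S\|X,
\]
where
\begin{align*}
q_1&=(\beta-\lambda)\|E\|^2-\beta(1-2\lambda\tau)\la E,U\ra+(1-\beta\tau-\lambda\tau)\|U\|^2,\\
q_2&=(\beta-\lambda)s^2-\beta\sqrt\tau\,sX+(1-\lambda\tau/2)X^2 .
\end{align*}
If $\tau\le1/5$, the equation for $\lambda$ gives
\[
q_1=\frac{1-2\lambda\tau}{\lambda}\|U-\lambda E\|^2,\qquad q_2\ge0.6s^2-0.9sX+0.8X^2 .
\]
If $\tau>1/5$, the discriminant of $q_1$ is $(\frac12-\frac\tau3)^2-\frac23(1-\frac{5\tau}6)$. It is convex in $\tau$ and negative at $\tau=0$ and $\tau=1$, so $q_1$ is uniformly positive definite. Moreover $q_2\ge\frac16s^2-\frac12sX+\frac56X^2$.

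In both cases $q_1+q_2\ge c\cD$, where $\cD=\|U-\lambda E\|^2+s^2+X^2$. Writing $U-\beta E=(U-\lambda E)+(\lambda-\beta)E$ and using Young's inequality, we get
\begin{equation}\label{Lstar}
\dot\cL^*+2\lambda\cL^*+c\cD\le C\big(\|S\|^2+\|E\|\,\|\bar S\|\big).
\end{equation}
If $\tau>1/5$, then $\omega/\theta\ge\tau>1/5$ and we take $\cL=\cL^*$. If $\tau\le1/5$, \eqref{C} gives
\[
\tfrac12\dot\cK+\lambda\cK=\tau\|U-\lambda E\|^2-\theta\la\sigma,\sigma+p\ra-\la E,\bar S\ra\le\tau\cD-\tfrac12s^2+\|E\|\,\|\bar S\| .
\]
We then take $\cL=\cK+A(\omega/\theta)\cL^*$, with a large universal constant $A$. Since $\omega/\theta\ge\tau$, \eqref{Lstar} absorbs the term $\tau\cD$. The equivalence of norms follows from $2|\cC|\le\frac12\|E\|^2+2\omega\|g\|^2$. \qed

\subsection{The entropy estimate}

We prove Lemma \ref{lem:ent}. Split the relative entropy as
\[
\mathsf H=\iint\Big(f\log\frac fM-f+M\Big)=\int(\rho\log\rho-\rho+1)\,dx+\iint f\log\frac f{\rho M}=:\mathsf H_1+\mathsf H_2 .
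\]
Note that $\mathsf H\le\|g\|^2$. The free energy identity and the Gaussian logarithmic Sobolev inequality give
\begin{equation}\label{free}
\frac d{dt}\big(2\theta\mathsf H+\|E\|^2\big)=-\frac{2\theta}\tau\iint\frac{|ag|^2}{1+g}M\le-\frac{4\theta}\tau\mathsf H_2 .
\end{equation}

Where $\rho>0$, let $b$ and $T$ be the mean and the variance of $f/\rho$ in $v$. Gaussians maximize entropy at given mean and variance, so
\[
\int\rho\,(b^2+T-1-\log T)\,dx\le2\mathsf H_2 .
\]
We have $u=\rho b$ and $\sigma+p=\rho(b^2+T)-1$. The inequality $\log(\rho T)\le\rho T-1$ then gives
\begin{align*}
u^2-\sigma(\sigma+p)&=\rho b^2+\rho T-\rho^2T+\rho-1\\
&\le\rho(b^2+T-1-\log T)-(\rho\log\rho-\rho+1).
\end{align*}
Where $\rho=0$, both sides equal $-1$. Also $\la E,\bar S\ra=\int E^2\p_xE\,dx=0$. Hence \eqref{C} yields
\[
\tfrac12\dot\cK\le-\|E\|^2-\theta\mathsf H_1+2\theta\mathsf H_2 .
\]

Let $\Psi=\frac12\cK+\frac\omega\theta(2\theta\mathsf H+\|E\|^2)$ and $F=\omega\mathsf H+\|E\|^2$. Since $\tau\theta\le\omega\le\theta$, the last inequality and \eqref{free} give $\dot\Psi\le-F$. Because $\int\rho E^2=\|E\|^2$,
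\[
|\cC|\le\e\|E\|\Big(\int\rho b^2\Big)^{1/2}\le\|E\|\sqrt{2\omega\mathsf H}\le\tfrac13\|E\|^2+\tfrac32\omega\mathsf H .
\]
Thus $\frac16F\le\Psi\le\frac72F$, and $F(t)\le21e^{-t/4}F(0)$.

Finally, $\p_xE\ge-1$. If $|E(x_0)|=A$, then $|E(x)|\ge A-|x-x_0|$ on one side of $x_0$. This gives $\|E\|_\infty^3\le3\|E\|^2$. \qed

\subsection{Estimates in $H^1_x$}

\begin{proposition}\label{prop:H1}
Let $\e^2\le\omega\le\theta$.
\begin{itemize}
\item[(a)] If $\int_0^\infty|E|_0^2\,dt\le B\theta$, then
\begin{equation}\label{base}
\sup_{t\ge0}e^{2\lambda t}W_0(t)+\int_0^\infty e^{2\lambda t}|\sigma|_0^2\,dt\le C(B)\,W_0(0).
\end{equation}
\item[(b)] If $\theta\ge\theta_0>0$ and $W_0(0)\le K^2$, then the hypothesis of (a) holds with $B=B(K,\theta_0)$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Apply \eqref{L} to $(g,E)$ and $(\p_xg,\p_xE)$, and let $\cL_0\sim\theta W_0$ be the sum of the two forms. By Lemma \ref{lem:prod}, the right-hand side is at most
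\[
C\theta^{-1}|E|_0^2\,\omega|g|_0^2+C|E|_0^2|\sigma|_0\le\tfrac c2\theta|\sigma|_0^2+C\theta^{-1}|E|_0^2\cL_0 .
\]
Gronwall's lemma gives \eqref{base}.

(b) Apply \eqref{L} to $(g,E)$ alone, with $\|S\|\le\|E\|_\infty\|g\|$ and $\|\bar S\|\le\|E\|_\infty\|\sigma\|$. In the same way,
\[
\dot\cL+2\lambda\cL+\tfrac c2\theta\|\sigma\|^2\le C\theta^{-1}\|E\|_\infty^2\cL .
\]
Lemma \ref{lem:ent} bounds $\int_0^\infty\|E\|_\infty^2dt$ in terms of $K$. Hence $\int_0^\infty(\|E\|^2+\|\sigma\|^2)\,dt\le C(K,\theta_0)$, and the integrand equals $|E|_0^2$.
\end{proof}

\section{Energy Estimates around a Moving Maxwellian}\label{sec:moving}

In this section $\theta$ is small, so $\tau\le1/5$. Constants may depend on $n$.

\subsection{The equations in a moving frame}

Given a Lipschitz function $\chi(t)\in[0,\lambda]$, define $G$ by
\[
f\big(t,x,w+\chi\delta E(t,x)\big)=M(w)\big(1+G(t,x,w)\big).
\]
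The operators $a$, $a^*$ and the bar now act in $w$. We have $\bar G=\sigma$, and we set
\[
J=\overline{wG}=u-\chi\delta\rho E,\qquad P=\overline{(w^2-1)G}.
\]
The equation $\p_tE=-u/\delta$ becomes
\begin{equation}\label{Eeq}
\p_tE+\chi E\sigma+\chi E=-J/\delta .
\end{equation}
The shift $\xi=\chi\delta E$ therefore satisfies
\[
\p_t\xi+\frac{w+\xi}\delta\p_x\xi=(\dot\chi-\chi^2)\delta E-\chi J+\chi w\sigma .
\]
Substituting into \eqref{vpfp} gives
\[
\p_tG+\Big(\frac w\delta+\chi E\Big)\p_xG+\frac1\tau a^*aG=(\gamma E+\chi J-\chi w\sigma)\,a^*(1+G),\qquad
\gamma=\frac\delta\tau\big(1-\chi+\tau\chi^2-\tau\dot\chi\big).
\]
Since $wa^*=a^*w+1$, this is
\begin{equation}\label{Geq}
\p_tG+\Big(\frac w\delta+\chi E\Big)\p_xG+\chi\sigma(1+G)+\frac1\tau a^*aG=a^*\big[(\gamma E+\chi J-\chi w\sigma)(1+G)\big].
\end{equation}
Observe that $\gamma=0$ when $\chi\equiv\lambda$, and that $G=g$ when $\chi=0$.

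Let $Z_n=|G|_n^2+|E|_n^2$ and $D_n=|aG|_n^2$. Pairing \eqref{Geq} with $G$ and \eqref{Eeq} with $E$, we obtain
\begin{equation}\label{en}
\begin{aligned}
\tfrac12\dot Z_n+\chi\big(|\sigma|_n^2+|E|_n^2\big)+\frac1\tau D_n
={}&\chi\big(|J|_n^2-\la\sigma,P\ra_n\big)-\frac1\delta\la E,J\ra_n\\
&+\gamma\la E(1+G),aG\ra_n+\chi(\cT_n+\cN_n),
\end{aligned}
\end{equation}
where
\[
\cT_n=-\la E\p_xG+\sigma G,G\ra_n-\la E\sigma,E\ra_n,\qquad\cN_n=\la(J-w\sigma)G,aG\ra_n .
\]
Lemma \ref{lem:prod}, the bound $|wG|_k\le|G|_k+2\sqrt{D_k}$ and Young's inequality give
\begin{equation}\label{TN}
|\cT_n|\le C\sqrt{Z_{n'}}\,Z_n,\qquad
|\cN_n|\le\Big(C\sqrt{Z_{n'}}+\frac1{20\tau}\Big)D_n+C\tau(Z_{n'}+D_{n'})Z_n .
\end{equation}
For $n=0$ we need a sharper bound. Integration by parts gives
\[
\cT_0=-\tfrac12\la\sigma G,G\ra-\tfrac32\la\sigma\p_xG,\p_xG\ra-\int\sigma(\p_x\sigma)^2-\tfrac12\int\sigma^3-\la(G-\sigma)\p_x\sigma,\p_x(G-\sigma)\ra .
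\]
Since $|G-\sigma|_0^2\le D_0$, it follows that
\begin{equation}\label{T0}
|\cT_0|\le C\|\sigma\|_\infty Z_0+\sqrt{Z_0}\,D_0 .
\end{equation}

\subsection{Changing the frame}

The norms attached to different frames are not equivalent. The next lemma shows that one can nevertheless pass from one frame to another in time $\tau$.

\begin{lemma}\label{lem:layer}
Given $R\ge1$ and $n\ge0$, there are $\theta_1,C>0$ with the following property. Let $\theta\le\theta_1$, let $\chi$ be affine on $I=[t_0,t_0+\tau]$ with values in $[0,\lambda]$, and let $Z_{n'}(t_0)\le R^2$. Then
\[
\sup_IZ_n+\frac1\tau\int_ID_n\,dt\le CZ_n(t_0).
\]
\end{lemma}

\begin{proof}
We have $|\gamma|\le C/\tau$ and $1/\delta\le1/\tau$. Suppose that $Z_{n'}\le R_1^2$ on an initial part of $I$, and that $\theta$ is small in terms of $R_1$. There, \eqref{en} and \eqref{TN} give
\begin{equation}\label{layer}
\dot Z_n+\frac1\tau D_n\le\frac C\tau\big(Z_n+|E(1+G)|_n^2\big)+C\tau D_{n'}Z_n,
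\end{equation}
with $C$ independent of $R_1$.

Let $n=0$. By \eqref{Eeq}, $|\p_tE|_0\le C(R_1^2+R_1/\delta)$. Since $\tau/\delta\le\theta$, we get $|E|_0\le R+1$ for small $\theta$. The last term of \eqref{layer} is at most $D_0/(2\tau)$. Hence
\[
\dot Z_0+\frac1{2\tau}D_0\le\frac{C_R}\tau Z_0,
\]
where $C_R$ depends only on $R$. With $R_1^2=2e^{C_R}R^2$, a continuity argument shows that $Z_0\le R_1^2$ on all of $I$, and the claim follows.

For $n\ge1$ we have $|E(1+G)|_n^2\le C(1+Z_{n-1})Z_n$. The claim follows from \eqref{layer} by induction and Gronwall's lemma.
\end{proof}

\subsection{The frame $\chi\equiv\lambda$}

Define
\[
\kappa=\frac\e{1-2\lambda\tau},\qquad\cZ_n=Z_n-2\kappa\la E,J\ra_n,
\]
and
\[
b_0=\|\sigma\|_\infty+\theta\big(\sqrt{Z_0}+Z_0+D_0\big),\qquad b_n=\sqrt{Z_{n-1}}+Z_{n-1}+D_{n-1}\quad(n\ge1).
\]

\begin{lemma}\label{lem:mov}
There are $c_2,C_2>0$, depending only on $n$, with the following property. If $\chi\equiv\lambda$, $\theta\le c_2$ and $\tau^2Z_{n'}\le c_2$, then $\frac12Z_n\le\cZ_n\le2Z_n$ and
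\[
\dot\cZ_n+2\lambda\cZ_n+\frac1{2\tau}D_n\le C_2\,b_n\,\cZ_n .
\]
\end{lemma}

\begin{proof}
For small $\theta$ we have $\kappa\le2\theta$, which gives the equivalence. Since $\gamma=0$, the first moment of \eqref{Geq} is
\[
\p_tJ+\frac1\delta\p_x(\sigma+P)+\lambda\p_x(EJ)+\Big(\frac1\tau-\lambda\Big)J=0 .
\]
Together with \eqref{Eeq}, it gives
\[
\frac d{dt}\la E,J\ra_n=-\frac1\tau\la E,J\ra_n-\frac1\delta|J|_n^2+\frac1\delta\la\sigma,\sigma+P\ra_n+\lambda\cR_n,\qquad\cR_n=\la\sigma,EJ\ra_n-\la E\sigma,J\ra_n .
\]
By Lemma \ref{lem:prod}, $|\cR_n|\le C\sqrt{Z_{n'}}\,Z_n$.

Combine this identity with \eqref{en}. The multiples of $\la E,J\ra_n$ cancel, because $\kappa(1/\tau-2\lambda)=1/\delta$. With $\theta_*=\kappa/\delta$, we obtain
\begin{align*}
\tfrac12\dot\cZ_n+\lambda\cZ_n+\frac1\tau D_n={}&\lambda|G-\sigma|_n^2+(\lambda+\theta_*)\big(|J|_n^2-\la\sigma,P\ra_n\big)-\theta_*|\sigma|_n^2\\
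&+\lambda(\cT_n+\cN_n-\kappa\cR_n).
\end{align*}
By \eqref{herm}, each of $|G-\sigma|_n^2$, $|J|_n^2$ and $|P|_n^2$ is at most $D_n$. We have $\theta_*\ge\tau$, and $(\lambda+\theta_*)^2\le2$ for small $\theta$. Therefore
\[
(\lambda+\theta_*)|\la\sigma,P\ra_n|\le\theta_*|\sigma|_n^2+\frac1{2\tau}D_n .
\]
Estimate the remaining terms by \eqref{TN}, using \eqref{T0} for $\cT_0$. The remaining multiples of $D_n$ add up to at most $(C+C\sqrt{Z_{n'}}+0.07/\tau)D_n$. This is at most $D_n/(4\tau)$ when $c_2$ is small. All other terms are bounded by $Cb_nZ_n$.
\end{proof}

\section{Decay to the Global Maxwellian}\label{sec:decay}

\subsection{The high field regime}\label{sec:hf}

We prove Theorem \ref{thm:A} for $\theta\le\theta_0$. The threshold $\theta_0=\theta_0(K,n)<1/K$ will be decreased finitely many times. In this case the hypothesis gives $\rho(0)\ge1/K$. Take $\chi(t)=\lambda\min(t/\tau,1)$.

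\medskip\noindent\emph{Step 1: the initial layer.} By Lemma \ref{lem:layer}, $Z_k(\tau)\le CY_k(0)$ for $k\le n$, and $Z_0\le K_1^2$ on $[0,\tau]$ for some $K_1=K_1(K)\ge1$. Since $\p_t\sigma=-\p_xu/\delta$ and $u=J+\chi\delta\rho E$, we have $\|\sigma(\tau)-\sigma(0)\|\le C\e$. Interpolation with the $H^1_x$ bound gives $\|\sigma(\tau)-\sigma(0)\|_\infty\le C\sqrt\e$. Thus, for small $\theta_0$,
\[
-1+\frac1{2K}\le\sigma(\tau)\le K_1 .
\]

\medskip\noindent\emph{Step 2: barriers for the density.} For $t\ge\tau$, the average of \eqref{Geq} is
\[
\p_t\sigma+\lambda E\p_x\sigma+\lambda\sigma(1+\sigma)=-\p_xJ/\delta .
\]
Let $s_\pm(t)$ solve $\dot s=-\lambda s(1+s)$, with $s_+(\tau)=K_1$ and $s_-(\tau)=-1+\frac1{2K}$. Then $-1<s_-<0<s_+$, and both tend to zero. Since $\frac d{dt}\log(1+s)=-\lambda s$,
\[
\int_\tau^\infty(s_+-s_-)\,dt\le L:=\log\big(2K(1+K_1)\big).
\]

Put $r_+=(\sigma-s_+)_+$ and $r_-=(s_--\sigma)_+$. Both belong to $H^1_x$ and vanish at $t=\tau$. Multiplying the equation for $\sigma-s_\pm$ by $\pm r_\pm$ gives
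\[
\frac12\frac d{dt}\|r_\pm\|^2+\lambda\int\Big(1+s_\pm+\frac\sigma2\Big)r_\pm^2\,dx\le\frac1\delta\|\p_xJ\|\,\|r_\pm\| .
\]
The bracket is at least $-\frac12$, because $\rho\ge0$. Hence $\frac d{dt}\|r_\pm\|^2\le3\|r_\pm\|^2+\delta^{-2}D_0$. Using $\delta^{-2}=\theta/\tau$ and $\|r_\pm\|_\infty^2\le\|r_\pm\|\,\|\p_x\sigma\|$, we conclude that
\begin{equation}\label{barrier}
\|\sigma\|_\infty\le s_+-s_-+2\Big(\theta\,e^{3(t-\tau)}Z_0(t)\,\frac1\tau\int_\tau^tD_0\,ds\Big)^{1/4}.
\end{equation}

\medskip\noindent\emph{Step 3: the lowest order.} Let $C_2$ be the constant of Lemma \ref{lem:mov} for $n=0$. Define
\[
N(t)=e^{2\lambda(t-\tau)}\cZ_0(t)+\frac1{2\tau}\int_\tau^te^{2\lambda(s-\tau)}D_0\,ds,\qquad N_*=2K_1^2e^{C_2(L+3)} .
\]
Fix $T$ such that $2\sqrt{N_*}\,e^{-T}=1$. Both $N_*$ and $T$ depend only on $K$, and $N(\tau)\le2K_1^2$.

Suppose that $N\le2N_*$ on $[\tau,t_1]$. On this interval
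\begin{equation}\label{boot}
Z_0(t)\le4N_*e^{-2(t-\tau)},\qquad\frac1\tau\int_\tau^{t}D_0\,ds\le4N_* .
\end{equation}
For small $\theta_0$, Lemma \ref{lem:mov} applies and gives $\dot N\le C_2b_0N$. We bound $\int_\tau^{t_1}b_0\,dt$ in three parts.
\begin{itemize}
\item By \eqref{barrier} and \eqref{boot}, the integral of $\|\sigma\|_\infty$ over $t\le\tau+T$ is at most $L+C(K)\theta^{1/4}$. This is at most $L+1$ for small $\theta_0$.
\item Since $\|\sigma\|_\infty\le\sqrt{Z_0}$, its integral over $t\ge\tau+T$ is at most $2\sqrt{N_*}\,e^{-T}=1$.
\item By \eqref{boot}, the other terms of $b_0$ contribute at most $C(K)\theta\le1$.
\end{itemize}
Thus $N\le e^{C_2(L+3)}N(\tau)\le N_*$ on $[\tau,t_1]$. By continuity, this bound holds for all $t\ge\tau$. We have proved the case $k=0$ of
\begin{equation}\label{Zk}
\sup_{t\ge\tau}e^{2\lambda t}Z_k(t)+\frac1\tau\int_\tau^\infty e^{2\lambda t}D_k\,dt\le CY_k(0).
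\end{equation}

\medskip\noindent\emph{Step 4: higher orders.} Let $1\le k\le n$, and assume \eqref{Zk} for $k-1$. Since $Y_{k-1}(0)\le K^2$, the energy $Z_{k-1}$ is bounded and $\int_\tau^\infty b_k\,dt\le C$. For small $\theta_0$, Lemma \ref{lem:mov}, Gronwall's lemma and Step 1 give \eqref{Zk} for $k$.

\medskip\noindent\emph{Step 5: return to the fixed frame.} For $t\ge2\tau$, apply Lemma \ref{lem:layer} on $[t-\tau,t]$, with a new function $\chi$ that decreases from $\lambda$ to $0$. Its hypothesis holds by \eqref{Zk} with $k=n'$. We obtain
\[
Y_n(t)\le CZ_n(t-\tau)\le Ce^{-2\lambda t}Y_n(0).
\]
For $t\le2\tau$, apply the same lemma twice with $\chi\equiv0$. \qed

\subsection{The parabolic regime}

We prove Theorem \ref{thm:A} for $\theta\ge\theta_0$, with $\theta_0$ from Section \ref{sec:hf}. Take $\omega=\theta$. Then $W_0\sim Y_0$, with constants depending on $\theta_0$, and Proposition \ref{prop:H1} gives the case $n=0$.

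For $1\le k\le n$, sum \eqref{L} over the derivatives in $\Gamma_k$. The resulting form satisfies $\cL_k\sim Y_k$. By Lemma \ref{lem:prod}, $|Eg|_k\le C\sqrt{Y_{k-1}Y_k}$, so
\[
\dot\cL_k+2\lambda\cL_k\le C\big(Y_{k-1}+\sqrt{Y_{k-1}}\big)\cL_k .
\]
The coefficient is integrable by induction. This completes the proof of Theorem \ref{thm:A}. \qed

\subsection{Regularity in the random space}

We prove Theorem \ref{thm:B}. We first check that $\int_0^\infty|E|_0^2\,dt\le C(K)\theta$. If $\theta\ge(2K)^{-4}$, this is Proposition \ref{prop:H1}(b). Otherwise $|g(0)|_0\le K$ and $|E(0)|_0^2\le K^2\theta$, so
\[
\|\sigma(0)\|_\infty^2\le\|\p_xE(0)\|\,\|\p_x\sigma(0)\|\le K^2\sqrt\theta\le\tfrac14 .
\]
Theorem \ref{thm:A} then gives $|g|_0\le Ce^{-\lambda t}$. Sum \eqref{L} over $\Gamma_0$, using the weight $\theta$ in place of $\omega$. The right-hand side is at most $C(|g|_0^2+|g|_0)|E|_0^2$. Gronwall's lemma gives $|E|_0^2\le C\theta e^{-2\lambda t}$, as required. Hence \eqref{base} holds for the given $\omega$.

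Let $(g_l,E_l,\sigma_l)=\p_z^l(g,E,\sigma)/l!$, and set
\[
V_l=\frac{W_l^{1/2}}{l!},\qquad A_l^2=\sup_{t}e^{2\lambda t}V_l^2+\int e^{2\lambda t}|\sigma_l|_0^2\,dt .
\]
We take the supremum and the integral over an arbitrary finite interval $[0,t_1]$; no constant below depends on $t_1$ or $l$. By \eqref{base}, $A_0\le CV_0(0)\le C$.

The pair $(g_l,E_l)$ solves \eqref{lin} with $S=\sum_{j=0}^lE_jg_{l-j}$. By Lemma \ref{lem:prod},
\[
\frac{\sqrt\omega}\theta|E_jg_k|_0\le CV_jV_k,\qquad\frac1{\sqrt\theta}|E_j\sigma_k|_0\le CV_j|\sigma_k|_0 .
\]
For $l\ge1$, sum \eqref{L} over $\Gamma_0$ and divide by $\theta$. Call the resulting form $\Lambda_l\sim V_l^2$. Separating the terms $j=0$ and $j=l$, and using Young's inequality on $V_0V_l|\sigma_l|_0$, we get
\[
\dot\Lambda_l+2\lambda\Lambda_l+\frac c2|\sigma_l|_0^2\le C\big(V_0^2+|\sigma|_0\big)\Lambda_l+C\Big(\sum_{j=1}^{l-1}V_jV_{l-j}\Big)^2+CV_l\sum_{j=1}^{l-1}V_j|\sigma_{l-j}|_0 .
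\]
Since $\lambda\ge1/3$, we have $V_j\le A_je^{-\lambda t}$ and $\int|\sigma_j|_0\,dt\le CA_j$. In particular, the coefficient of $\Lambda_l$ is integrable. With $\Sigma_l=\sum_{j=1}^{l-1}A_jA_{l-j}$, Gronwall's lemma gives $A_l^2\le C(V_l(0)^2+\Sigma_l^2+A_l\Sigma_l)$. Therefore
\begin{equation}\label{rec}
A_l\le C_*\Big(V_l(0)+\sum_{j=1}^{l-1}A_jA_{l-j}\Big),\qquad C_*=C_*(K).
\end{equation}

In case (a), induction gives $A_l\le C\sum_{j\le l}V_j(0)$ for $l\le m$. Indeed, each factor in the sum in \eqref{rec} has index at most $m-1$, and so is bounded by $C(K,m)$.

In case (b), choose $r=r(K)>0$ so small that $d=\sum_{l\ge1}K^{l+1}r^l$ satisfies $4C_*^2d\le1$. By \eqref{rec}, the sums $B_N=\sum_{l=1}^NA_lr^l$ satisfy $B_N\le C_*(d+B_{N-1}^2)$. By induction $B_N\le2C_*d$ for all $N$. Hence $A_l\le2C_*d\,r^{-l}$. \qed

\subsection{Optimality}

We prove Proposition \ref{prop:sharp}.

(a) By \eqref{lin}, \eqref{mom} and the equation for $\lambda$, the function $q=E-\lambda\e u$ satisfies
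\[
\p_tq+\lambda q=\lambda\p_x\big(\theta(\sigma+p)-\tfrac12E^2\big).
\]
Suppose that $\|g\|\le Ce^{-\lambda't}$ for some $\lambda'>\lambda$. The proof of Lemma \ref{lem:ent} shows that $\|E\|\to0$. Thus $E(t)=\delta^{-1}\int_t^\infty u\,ds$, and $|E|_0=O(e^{-\lambda't})$.

Take $\psi\in C_c^\infty$ with $\psi(0)=1$, and let $\psi_R(x)=\psi(x/R)$. Then $e^{\lambda t}\la q,\psi_R\ra\to0$ as $t\to\infty$, and its time derivative is $O(R^{-1/2}e^{(\lambda-\lambda')t})$. Hence $\la q(0),\psi_R\ra=O(R^{-1/2})$. Letting $R\to\infty$ gives $\int q(0)\,dx=0$, a contradiction.

(b) Suppose that such a function $B$ exists. Then $E$ and $\sigma$ are bounded in $L^\infty_tH^1_x$, and $\p_tE=-u$ and $\p_t\sigma=-\p_xu$ are bounded in $L^\infty_tL^2_x$. So $E$ and $\sigma$ converge locally uniformly along a sequence $\e\to0$. By \eqref{mom},
\[
u-\rho E=-\e\big(\p_tu+\p_x(\sigma+p)\big)\to0
\]
in the sense of distributions. The limit therefore solves $\p_t\rho+\p_x(\rho E)=0$, with $E$ and $\p_xE=\rho-1$ bounded and continuous.

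Along the characteristic $X(t)$ that starts from a zero of $\rho(0)$, the limit satisfies
\[
\rho(t,X(t))=\rho(0,X(0))\exp\Big(-\int_0^t\p_xE(s,X(s))\,ds\Big)=0 .
\]
Consequently $B(t)\ge\liminf\|\sigma(t)\|_\infty^2\ge1$ for every $t$, a contradiction. \qed

\appendix
\section*{Appendices}

\section{The proof of Lemma \ref{lem:prod}}\label{app:prod}

The first inequality is the one-dimensional Sobolev inequality. It also holds for functions with values in $L^2(M\,dv)$.

Consider a term $\p'A\,\p''B$ of Leibniz's formula. If $\p'=1$, its norm is at most $|A|_0|B|_n$. If $\p''=1$, it is at most $|A|_n|B|_0$. Otherwise both derivatives have order at most $n-1$, and $\|\p'A\|_\infty\|\p''B\|\le|A|_n|B|_{n-1}$.

For the last inequality, let $\p\in\Gamma_n$. The leading term is $\la E\p_x\p G,\p G\ra=-\frac12\la\bar G\,\p G,\p G\ra$, which is at most $\sqrt{Z_0}\,Z_n$ in absolute value. The other terms contain $\p'E\,\p''\p_xG$ with $\p'\ne1$. For $\p'\in\Gamma_k$,
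\[
\|\p'E\|_\infty\le\|\p'E\|+\|\p'\bar G\|\le2\sqrt{Z_k}.
\]
If $\p''=1$, the product has norm at most $2\sqrt{Z_nZ_0}$. Otherwise $\p'\in\Gamma_{n-1}$ and $\p''\p_x\in\Gamma_n$, and the norm is at most $2\sqrt{Z_{n-1}Z_n}$. \qed

\section{Solutions and justification of the estimates}\label{app:sol}

Here $\e$ and $\delta$ are fixed, and constants may depend on them. Let $\mathcal X^k$ be the space of pairs $(g,E)\in H^k_x(L^2(M\,dv))\times H^k_x$ with $\p_xE=\bar g$.

\medskip\noindent\emph{Local solutions.} For $S\in L^2_tH^k_x(L^2(M\,dv))$, truncation of the Hermite expansion and \eqref{H} give a solution of \eqref{lin} in $C_t\mathcal X^k$, with $ag\in L^2_tH^k_x(L^2(M\,dv))$. Mollification in $x$, together with the last inequality in \eqref{herm}, justifies \eqref{H} in this class and gives uniqueness.

The product $Eg$ is a bounded bilinear map from $\mathcal X^k\times\mathcal X^k$ to $H^k_x(L^2(M\,dv))$. The contraction principle therefore gives a unique local solution of \eqref{vpfp}, which depends analytically on the data. Its $z$-derivatives are obtained from those of the data by the chain rule.

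\medskip\noindent\emph{Global solutions.} By \eqref{H} and Gronwall's lemma, the $\mathcal X^0$ norm stays finite as long as $\|E\|_\infty$ is bounded. For $k\ge1$, the $\mathcal X^k$ norm stays finite as long as the $\mathcal X^{k-1}$ norm does, since the latter controls $\|E\|_{H^k}$.

Testing the equation with $(1+g)_-\le|g|$ shows that $f$ stays nonnegative. To obtain \eqref{free}, test with $\Phi_\eta'(g)$, where $\Phi_\eta''(s)=(1+s+\eta)^{-1}$ and $\Phi_\eta(0)=\Phi_\eta'(0)=0$. Then let $\eta\to0$, using monotone convergence for the dissipation and dominated convergence for the field term. Lemma \ref{lem:ent} thus bounds $\|E\|_\infty$ on the interval of existence, and the solution is global.

\medskip\noindent\emph{Moving frames.} We approximate the data in three steps. First mollify in $x$. Next average $g(0)$, with respect to $M\,dv$, over the cells of a finite partition of the $v$-axis. Finally apply $e^{-\eta a^*a}$. These operations preserve $f\ge0$, the lower bound on $\rho$ and the constraint $\p_xE=\sigma$. They do not increase any $Y_k(0)$, and they converge strongly to the identity.

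For the approximate data, $E$ is smooth in $x$ with bounded derivatives. All $(x,v)$-derivatives of $f-M$, and of its relevant $z$-derivatives, belong initially to $L^2(e^{3v^2/4}\,dx\,dv)$. They remain there on bounded time intervals. Indeed, in the weighted energy estimate the collision operator contributes the coefficient $-\frac3{16\tau}v^2+\frac1{2\tau}$, which absorbs the terms linear in $v$ produced by the field.

This weight dominates $1/M(v-\xi)$ times any polynomial, for bounded $\xi$. So $Z_n$ and $D_n$ are finite and continuous in every frame, and the computations of Sections \ref{sec:moving} and \ref{sec:hf} are valid. The resulting bounds on $Y_n$ do not depend on the approximation. They pass to the limit by continuous dependence in $\mathcal X^0$ and lower semicontinuity.

\end{document}
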